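\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\ball}{\mathsf{ball}}
\newcommand{\cro}{\mathsf{cr}}
\newcommand{\tb}{\mathsf{tb}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Necklaces with four balls per crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C17, 52C26, 57K10}
\keywords{Ball packings, links, ball number, circle packings}

\begin{abstract}
The \emph{ball number} $\ball(L)$ of a link $L$ is the least number of solid balls, of arbitrary sizes, in a necklace representing $L$. Ram\'irez Alfons\'in and Rasskin proved that $\ball(L)\le5\cro(L)$ for non-trivial non-split links, where $\cro(L)$ is the crossing number. They conjectured that $\ball(L)\le4\cro(L)$, with equality for alternating links. We settle both parts of this conjecture. The inequality is true, and its constant is optimal. It follows from a variant of the Koebe--Andreev--Thurston theorem in which some vertices are represented by pairs of balls. The equality is false: the knot $5_1$ has a necklace with $19$ balls, and there are infinitely many other counterexamples. It is nevertheless true up to a constant factor, since $\ball(L)>\cro(L)/15$ for every non-split alternating link.
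\end{abstract}

\maketitle

\section{Introduction}

A \emph{necklace} is a finite family of solid balls in $\R^3$ with disjoint interiors, partitioned into cyclic sequences of at least three balls in which consecutive balls are tangent. The segments between the centers of consecutive balls form a polygonal link, the \emph{thread}. The necklace \emph{represents} a link $L$ if its thread is ambient isotopic to $L$. The \emph{ball number} $\ball(L)$ is the least number of balls in such a necklace. We write $\cro(L)$ for the crossing number, and refer to \cite{Cro} for background on links.

The ball number goes back to Maehara and Oshiro. It equals $8$ for the Hopf link \cite{MO2}, and lies between $9$ and $12$ for the trefoil \cite{Mae,MO1}. In \cite{RR1}, Ram\'irez Alfons\'in and Rasskin used the Koebe--Andreev--Thurston circle packing theorem (KAT theorem) to obtain the general bound $\ball(L)\le5\cro(L)$. They also proposed the following conjecture, which we give with the hypotheses of \cite{RR2}.

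\begin{conj}[\cite{RR1,RR2}]
Every non-trivial non-split link satisfies $\ball(L)\le4\cro(L)$, and the two sides are equal when $L$ is alternating.
\end{conj}

In \cite{RR2} they verified the inequality for a family of alternating algebraic links, which contains the rational links and the alternating Montesinos links. To our knowledge, $5\cro(L)$ has remained the best general bound. Our main result is the conjectured inequality. Call a component of a link \emph{trivial} if it bounds a disk disjoint from the other components.

\begin{thm}\label{thm:main}
Let $L$ be a link with no trivial component. Then
$$\ball(L)\le4\cro(L).$$
\end{thm}

A trivial component has to be excluded because it needs three balls and no crossing. The constant $4$ cannot be lowered, since the split union of $k$ Hopf links has crossing number $2k$ and ball number $8k$.

The second half of the conjecture fails, both for prime and for composite links. Recall that the torus link $T(2,n)$ is alternating with crossing number $n$. Recall also that a connected sum of alternating links is alternating, and that their crossing numbers add.

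\begin{thm}\label{thm:counter}
\begin{enumerate}[label=(\alph*)]
\item We have $\ball(T(2,5))\le19$, $\ball(T(2,7))\le27$, and
$$\ball(T(2,n))<\tfrac{15}{4}n+2\le4n\qquad\text{for every }n\ge8.$$
\item If $L$ is a connected sum of two non-trivial non-split alternating links, then $\ball(L)\le4\cro(L)-2$.
\end{enumerate}
\end{thm}

The conjectured equality does give the right order of growth.

\begin{thm}\label{thm:lower}
Let $L$ be a non-split alternating link. Then
$$\ball(L)>\frac{\cro(L)+2}{15}.$$
\end{thm}

Theorem \ref{thm:lower} is the analogue for the ball number of Diao's linear lower bound on the \emph{rope length} of alternating knots \cite{Diao}. Both rest on the Kauffman polynomial. The additional difficulty here is that the radii in a necklace may range over arbitrarily many scales. We do not determine the upper limit of $\ball(L)/\cro(L)$ over non-split links as $\cro(L)\to\infty$, and it may be smaller than $4$.

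\medskip

The paper is organized as follows. In Section \ref{sec:balls} we describe the configuration of six balls which realizes a crossing. In Section \ref{sec:packings} we prove a packing theorem which allows this configuration to be used at all crossings simultaneously.

In Section \ref{sec:proof} we prove Theorem \ref{thm:main}. Here is an outline. As in \cite{RR1}, we superimpose a diagram with $n$ crossings and its medial graph, and we represent the $2n$ edges of the diagram by balls centered on a plane. In \cite{RR1} these balls come from the KAT theorem, and each crossing takes three more balls. We choose the planar packing differently, so that the four balls around each crossing are M\"obius equivalent to four \emph{equal} balls centered at the vertices of a rhombus. Two parallel half-spaces touch four such balls. Their images carry the two strands, so each crossing takes only two more balls.

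In Section \ref{sec:alt} we prove Theorems \ref{thm:counter} and \ref{thm:lower}.

\section{Balls along a plane}\label{sec:balls}

\subsection{Necklaces and M\"obius transformations}
Two balls \emph{overlap} if their interiors meet. Each ball of a necklace has two \emph{contact points}, where it touches its predecessor and its successor.

\begin{rem}\label{rem:arcs}
Two unknotted proper arcs in a ball with the same ends are isotopic relative to the boundary. So we may replace the thread, inside each ball, by any unknotted proper arc between the contact points, without changing the link type. In particular, orientation-preserving M\"obius transformations preserve the link represented by a necklace, and necklaces may be constructed from spherical caps in $\mathbb S^3$.
\end{rem}

\subsection{Two kinds of balls}
We identify $\R^2$ with the plane $\{z=0\}$ of $\R^3$. For $c\in\R^2$ and $r>0$, let $b(c,r)$ be the ball with center $(c,0)$ and radius $r$. Let $b^\pm(c,r)$ be the balls with centers $(c,\pm r)$ and radius $r$. These two touch the plane at $c$ from opposite sides. By Pythagoras' theorem, $b(c,r)$ and $b^\pm(p,\rho)$ do not overlap if and only if
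\begin{equation}\label{eq:touch}
\|c-p\|^2\ge r^2+2r\rho,
\end{equation}
and they are externally tangent exactly when equality holds.

The inversion
\begin{equation}\label{eq:inv}
\iota(y)=p+2\rho\,\frac{y-p}{\|y-p\|^2}
\end{equation}
preserves $\R^2\cup\{\infty\}$ and maps $b^\pm(p,\rho)$ to the half-spaces $\{\pm z\ge1\}$. If equality holds in \eqref{eq:touch}, then the power of $p$ with respect to $b(c,r)$ is $2r\rho$, and therefore
\begin{equation}\label{eq:unit}
\iota\big(b(c,r)\big)=b\Big(p+\frac{c-p}{r},\,1\Big).
\end{equation}

\subsection{Rhombic systems}
Let $R\subset\R^2$ be a non-degenerate closed rhombus of side $2$ with vertices $a_1,\dots,a_4$, indexed modulo $4$. Let $U_i$ be the closed unit disk centered at $a_i$. Consecutive disks are tangent, and we allow opposite disks to overlap. The midpoints of the two sides at $a_i$ cut $\partial U_i$ into two arcs. We call the one outside the angle of $R$ at $a_i$ the \emph{outer arc}. Set
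$$J(R)=(\R^2\cup\{\infty\})\setminus(R\cup U_1\cup\dots\cup U_4).$$

\begin{lem}\label{lem:rhombus}
\begin{enumerate}[label=(\alph*)]
\item The four outer arcs form a Jordan curve whose exterior is $J(R)$.
\item Every disk contained in $R$ has radius at most $1$.
\item If $p\in R$ and $b^+(p,\rho)$ overlaps none of the balls $b(a_i,1)$, then $\rho\le1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The line $a_{i-1}a_{i+1}$ is the perpendicular bisector of $a_ia_{i+2}$. The outer arc of $U_i$ lies strictly on the same side of it as $a_i$, so it misses $U_{i+2}$. It meets $R$ and $U_{i\pm1}$ only at its ends. Any other point of $\partial U_i$ is interior to $U_{i+2}$ if it lies beyond the bisector, and interior to $R$ otherwise. The sides of $R$, except for their midpoints, are covered by the open disks. Hence the outer arcs form a Jordan curve, and this curve is the boundary of $R\cup U_1\cup\dots\cup U_4$.

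(b) Opposite sides of $R$ lie on lines at distance at most $2$.

(c) Some side $a_ia_{i+1}$ is seen from $p$ under an angle of at least $\pi/2$. By \eqref{eq:touch},
\[2(1+2\rho)\le\|p-a_i\|^2+\|p-a_{i+1}\|^2\le4.\qedhere\]
\end{proof}

\section{Packings with doubled vertices}\label{sec:packings}

This section is devoted to the following statement. For $X=\emptyset$ it is the existence part of the KAT theorem.

\begin{thm}\label{thm:packing}
Let $T$ be a triangulation of $\mathbb S^2$ without loops or multiple edges, with vertex set $V$. Let $X\subset V$ be a set of pairwise non-adjacent vertices of degree $4$, and let $f_0$ be a face with no vertex in $X$. Then there are a straight-line embedding $v\mapsto c_v$ of $T$ in $\R^2$, with outer face $f_0$, and radii $r_v>0$ such that no two of the balls
$$b_v=b(c_v,r_v)\quad(v\notin X),\qquad b_x^\pm=b^\pm(c_x,r_x)\quad(x\in X)$$
overlap, and balls belonging to adjacent vertices are tangent.
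\end{thm}

We follow Thurston's strategy \cite{Thu} of first finding radii with the right angle sums. The edge lengths below are an instance of the discrete conformal structures of Glickenstein and Thomas \cite{GT}, whose rigidity was studied by Xu \cite{Xu}. The extension of angles to degenerate triangles is borrowed from \cite{BPS}. No result of these works is needed in the proof.

\subsection{Lengths and angles}
The faces other than $f_0$ are called \emph{inner}. Given positive numbers $(r_v)_{v\in V}$, we assign to the edges the lengths
$$\ell_{uv}=r_u+r_v,\qquad\ell_{ux}=\sqrt{r_u^2+2r_ur_x}\qquad(u,v\notin X,\ x\in X).$$
Note that
\begin{equation}\label{eq:between}
r_u<\ell_{ux}<r_u+r_x.
\end{equation}
A face with no vertex in $X$ satisfies the strict triangle inequalities. In a face $uvx$ with $x\in X$ and $r_u\le r_v$, the only one that can fail is $\ell_{vx}<\ell_{uv}+\ell_{ux}$. If it fails, we call the face \emph{flat}, and give it the angle $\pi$ at $u$ and the angle $0$ at $v$ and $x$. In all other cases we use the Euclidean angles. The angles of a face then depend continuously on the radii and add up to $\pi$.

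In a face $uvx$, put $\delta_u=\ell_{ux}/r_u=\sqrt{1+2r_x/r_u}>1$, and define $\delta_v$ likewise. We have $\ell_{ux}^2+\ell_{vx}^2-\ell_{uv}^2=r_ur_v(\delta_u^2+\delta_v^2-4)$. So the angle $\gamma$ at $x$ is given by
\begin{equation}\label{eq:gamma}
\cos\gamma=\min\Big\{1,\ \frac{\delta_u^2+\delta_v^2-4}{2\delta_u\delta_v}\Big\}.
\end{equation}
Thus $\gamma<\pi$. The face is flat if and only if $\gamma=0$, that is, $|\delta_u-\delta_v|\ge2$.

\begin{lem}\label{lem:small}
Let $v,w$ be vertices of a face with $r_w<r_v$. Then the angle $\theta$ of this face at $v$ satisfies $\theta\le\pi(r_w/r_v)^{1/4}$.
\end{lem}

\begin{proof}
Since $\theta\le\pi\sin(\theta/2)$, it suffices to prove $\sin^2(\theta/2)\le(r_w/r_v)^{1/2}$. We may assume $\theta>0$. Let $u$ be the third vertex. If no vertex of the face is in $X$, then
$$\sin^2\frac\theta2=\frac{r_wr_u}{(r_v+r_w)(r_v+r_u)}\le\frac{r_w}{r_v}.$$
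If $v\in X$, then \eqref{eq:gamma} gives $\sin^2(\theta/2)\le1/(\delta_u\delta_w)\le(r_w/r_v)^{1/2}$. If $u\in X$, then $\ell_{wu}^2/\ell_{vu}^2\le r_w/r_v<1$, so $\theta$ is acute and $\sin^2\theta\le r_w/r_v$ by the law of sines. Finally, if $w\in X$, then \eqref{eq:between} gives
\[\sin^2\frac\theta2\le\frac{(\ell_{uw}+\ell_{vw}-\ell_{uv})(\ell_{uw}-\ell_{vw}+\ell_{uv})}{4\ell_{uv}\ell_{vw}}\le\frac{2r_w(2r_u+r_w)}{4(r_u+r_v)r_v}\le\frac{r_w}{r_v}.\qedhere\]
\end{proof}

\subsection{The choice of the radii}
Put $\Theta_v=\pi/3$ for the three vertices of $f_0$, and $\Theta_v=2\pi$ for all other vertices.

\begin{lem}\label{lem:radii}
There are radii such that, at every vertex $v$, the angles of the inner faces add up to $\Theta_v$.
\end{lem}

\begin{proof}
For $S\subset V$, let $F(S)$ be the number of inner faces with all their vertices in $S$, and put $\Phi(S)=\sum_{v\in S}\Theta_v-\pi F(S)$. Since $F(V)=2|V|-5$, we have $\Phi(V)=0$. We claim that
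\begin{equation}\label{eq:Phi}
\Phi(S)\ge\pi/3\qquad\text{whenever }\emptyset\ne S\ne V.
\end{equation}
This is clear if $|S|\le2$. Otherwise the plane graph induced by $S$ has at most $2|S|-4$ faces, and one of them contains a vertex outside $S$. So at most $2|S|-5$ faces of $T$ have all their vertices in $S$. If $f_0$ is among them, then $\Phi(S)\ge\pi(2|S|-5)-\pi(2|S|-6)=\pi$. If not, then $\Phi(S)\ge2\pi|S|-10\pi/3-\pi(2|S|-5)=5\pi/3$. This proves \eqref{eq:Phi}.

Write $r_v=e^{t_v}$, with $t$ in the hyperplane $H=\{\sum_vt_v=0\}$ of $\R^V$. Let $\theta_{v,f}$ be the angle of the inner face $f$ at $v$, and put $K_v(t)=\Theta_v-\sum_f\theta_{v,f}$. As $\Phi(V)=0$, this defines a continuous map $K:H\to H$.

Let $m_f=\min_{v\in f}t_v$. The function $se^{-s/4}$ is bounded for $s\ge0$, so Lemma \ref{lem:small} bounds each product $\theta_{v,f}(t_v-m_f)$ by an absolute constant. Hence, for some $C$ independent of $t$,
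\begin{align*}
\langle K(t),t\rangle&\ge\sum_v\Theta_vt_v-\pi\sum_fm_f-C\\
&=\int_{\min t}^{\max t}\Phi(\{v:t_v>s\})\,ds-C\ \ge\ \frac\pi3(\max t-\min t)-C.
\end{align*}
So $\langle K(t),t\rangle>0$ on a large sphere of $H$ centered at the origin. By Brouwer's theorem, $K$ vanishes at some point inside this sphere.
\end{proof}

From now on we fix such radii.

\begin{lem}\label{lem:flat}
No face is flat.
\end{lem}

\begin{proof}
Let $x\in X$ have neighbours $v_1,\dots,v_4$ in cyclic order. Put $\delta_i=\ell_{v_ix}/r_{v_i}$, and let $\gamma_i$ be the angle of $xv_iv_{i+1}$ at $x$. The four angles are less than $\pi$ and add up to $2\pi$, so at most one of them vanishes. Suppose that $\gamma_4=0$. By symmetry we may assume $\delta_4\ge\delta_1+2$.

Take points $a_1,\dots,a_4\in\mathbb C$ with moduli $\delta_1,\dots,\delta_4$ and arguments $0$, $\gamma_1$, $\gamma_1+\gamma_2$, $2\pi$. By \eqref{eq:gamma}, $|a_1-a_2|=|a_2-a_3|=|a_3-a_4|=2$. The origin is interior to the triangle $a_2a_3a_4$. So is $a_1$, which lies strictly between the origin and $a_4$. This gives the contradiction
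\[4\le|a_2-a_1|+|a_1-a_4|<|a_2-a_3|+|a_3-a_4|=4.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:packing}}
Glue together the Euclidean triangles corresponding to the inner faces. By Lemmas \ref{lem:radii} and \ref{lem:flat} we get a locally Euclidean disk, whose boundary consists of three geodesics meeting at angles $\pi/3$. Its developing map into $\R^2$ is an orientation-preserving local isometry, and takes the boundary homeomorphically onto that of an equilateral triangle. Having degree one, it is a homeomorphism onto this triangle. We obtain a straight-line embedding $v\mapsto c_v$ with the prescribed edge lengths. By \eqref{eq:touch}, balls belonging to adjacent vertices are tangent. It remains to exclude overlaps.

For $v\notin X$, let $d_v$ be the open disk with center $c_v$ and radius $r_v$. We define three kinds of Jordan domains in $\R^2\cup\{\infty\}$, which we call \emph{gaps}.

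\begin{itemize}
\item For an inner face $f$ with no vertex in $X$, the gap $I_f$ is the curvilinear triangle between its three mutually tangent disks.
\item The gap $I_0$ is the complement of the union of the outer triangle and the three closed disks at its vertices.
\item Let $x\in X$ have neighbours $v_1,\dots,v_4$. Let $\iota_x$ be the inversion \eqref{eq:inv} with $p=c_x$ and $\rho=r_x$. By \eqref{eq:unit}, $\iota_x(b_{v_i})=b(a_i,1)$, where $a_i$ lies on the ray from $c_x$ through $c_{v_i}$, at distance $\delta_i$ from $c_x$. The quadrilateral $a_1a_2a_3a_4$ is star-shaped about its interior point $c_x$, and its sides have length $2$ by \eqref{eq:gamma}. It is therefore a rhombus $R_x$. We put $I_x=\iota_x(J(R_x))$. This is a bounded domain containing $c_x$.
\end{itemize}

\smallskip\noindent
\emph{Claim 1. The disks $d_v$ and the gaps are pairwise disjoint.}

By Lemma \ref{lem:rhombus}(a), $I_x$ is bounded by one arc of each circle $\partial d_{v_i}$, and along this arc it lies on the outer side of the circle. The ends of the arc are on the edges $v_iv_{i\pm1}$. The point of $\partial d_{v_i}$ on the edge $v_ix$ is the one nearest to $c_x$. So $\iota_x$ sends it to the point of $\partial U_i$ farthest from $c_x$, which is on the outer arc because $c_x$ is interior to $R_x$. Hence the arc of $\partial d_{v_i}$ bounding $I_x$ is the one subtended at $c_{v_i}$ by the two faces containing $v_ix$.

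It follows that, for each $v\notin X$, the gaps around $v$ divide $\partial d_v$ into arcs, each used exactly once. Orient the boundary of every disk and every gap so that the domain lies on its left. Each arc is then traversed once in each direction, so the oriented boundaries add up to zero. Consequently, the number of domains containing a point is the same for all points off the circles. Near $\infty$ this number is $1$, which proves the claim.

\smallskip
In particular the balls $b_v$ do not overlap. Moreover, for $x\in X$, the inversion $\iota_x$ maps into $R_x$ every gap other than $I_x$, and every disk other than $d_{v_1},\dots,d_{v_4}$.

\smallskip\noindent
\emph{Claim 2. For $x\in X$ and $v\notin X$, the balls $b_x^\pm$ do not overlap $b_v$.}

The ball $\iota_x(b_v)$ is centered on $\R^2$. Its radius is $1$ if $v$ is adjacent to $x$, and at most $1$ otherwise, by Lemma \ref{lem:rhombus}(b). So it does not overlap $\iota_x(b_x^\pm)=\{\pm z\ge1\}$.

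\smallskip\noindent
\emph{Claim 3. No two of the balls $b_x^\pm$, $x\in X$, overlap.}

Balls with opposite signs are separated by $\R^2$. By symmetry it suffices to consider $b_x^+$ and $b_y^+$ with $x\ne y$. Since $c_y\in I_y$, we have $\iota_x(b_y^+)=b^+(p,\rho)$ with $p=\iota_x(c_y)\in R_x$. By Claim 2 applied to $y$, this ball overlaps none of the unit balls at the vertices of $R_x$. Lemma \ref{lem:rhombus}(c) gives $\rho\le1/2$. So $\iota_x(b_y^+)$ lies in $\{z\le1\}$ and does not overlap $\iota_x(b_x^+)$. \qed

\section{The proof of the main theorem}\label{sec:proof}

\subsection{From diagrams to triangulations}
Let $\LL$ be a connected diagram on $\mathbb S^2$ with $n\ge3$ crossings, none of them nugatory. Its underlying $4$-regular graph $G$ has $2n$ edges and $n+2$ faces. It has no loop and no cut vertex, so each face is bounded by a cycle. We construct a graph $T(\LL)$ in three steps.
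\begin{enumerate}
\item Subdivide each edge of $G$ by a new vertex, its \emph{midpoint}.
\item In each face with $k\ge3$ sides, join the $k$ midpoints by a cycle. In each face with two sides, join the two midpoints by a single edge.
\item Inside each of these cycles, add a vertex and join it to the $k$ midpoints.
\end{enumerate}
The first two steps produce the \emph{pyramidal patchwork} of \cite{RR1}.

\begin{lem}\label{lem:triang}
The graph $T(\LL)$ and the set $X$ of crossings satisfy the hypotheses of Theorem \ref{thm:packing} for some face $f_0$.
\end{lem}

\begin{proof}
All faces are triangles and there is no loop. The crossings are pairwise non-adjacent and have degree $4$.

A multiple edge could only come from two edges $e,e'$ of $G$ which form two different corners. As $G$ has no loop, these corners are at distinct crossings $x,x'$, so $e\cup e'$ is a cycle. At each of $x$ and $x'$, the two remaining edges leave on one side of this cycle. If the sides at $x$ and $x'$ were different, $x$ would be a cut vertex. So they agree, and the other side of the cycle is a face with two sides. In that face we drew only one edge.

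Finally, the $n+2$ faces of $G$ have $4n>2(n+2)$ sides in total. So step (3) is applied at least once, and it creates a face with no vertex in $X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Take a diagram of $L$ with $\cro(L)$ crossings. It has no nugatory crossing. Since $L$ has no trivial component, each connected piece of the diagram has at least two crossings. Necklaces for the different pieces can be placed far apart, so we may assume that the diagram $\LL$ is connected, with $n\ge2$ crossings. If $n=2$, then $L$ is the Hopf link, whose ball number is $8$ \cite{MO2}.

Let $n\ge3$, and apply Theorem \ref{thm:packing} to $T(\LL)$. After a reflection if necessary, the embedding respects the orientation of $\mathbb S^2$. Discard the balls of the vertices added in step (3). There remain $2n$ balls $b_e$, one for each edge $e$ of $G$, and $2n$ balls $b_x^\pm$, two for each crossing $x$.

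Travel along each component of $\LL$. Record $b_e$ on passing along the edge $e$, record $b_x^+$ on passing over at $x$, and record $b_x^-$ on passing under at $x$. Every ball is recorded once and consecutive balls are tangent, so this is a necklace with $4n$ balls. Its thread projects vertically onto the straight-line drawing of the subdivided graph $G$. At the point $c_x$, the overpassing strand has height $r_x$ and the underpassing strand has height $-r_x$. Hence the diagram of the thread is $\LL$, up to an orientation-preserving homeomorphism of $\mathbb S^2$, and the necklace represents $L$. \qed

\section{Alternating links}\label{sec:alt}

\subsection{Proof of Theorem \ref{thm:counter}}
(a) We place equal caps in $\mathbb S^3\subset\mathbb C^2$ along a closed version of the Boerdijk--Coxeter helix of tetrahedra \cite{Cox}. Let $N=19$ if $n=5$, and $N=27$ if $n=7$. For $n\ge8$, let $N$ be the least integer with $N\ge15n/4$ and $N\equiv n\pmod2$, so that $30\le N<15n/4+2$. Put
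$$\alpha=\frac\pi N,\qquad\varphi=\frac{n\pi}N,\qquad s=2\cos\varphi-1,\qquad t=2\cos2\alpha+1.$$
In all cases $\alpha<10^\circ$, $\varphi\le48^\circ$ and $st\ge1$. Indeed, for $n=5,7$ we have $s>0.35$ and $t>2.89$, while for $n\ge8$
$$st\ge(2\cos48^\circ-1)(2\cos12^\circ+1)=2\cos36^\circ-2\sin18^\circ=1.$$
Define
$$\mu=\frac{\cos\frac{3\varphi}2\cos\frac\varphi2}{\sin3\alpha\,\sin\alpha},\qquad p_j=\frac{\big(\sqrt\mu\,e^{2ij\alpha},\ (-1)^je^{-ij\varphi}\big)}{\sqrt{1+\mu}}\in\mathbb S^3.$$
Since $N\equiv n\pmod2$, we have $p_{j+N}=p_j$. Moreover $\|p_{k+j}-p_k\|^2=4D_j/(1+\mu)$, where
$$D_j=D_{N-j}=\mu\sin^2j\alpha+\sin^2\frac{j(\pi-\varphi)}2.$$
We check that $D_2$ is the minimum of $D_1,\dots,D_{N-1}$. First,
$$D_2-D_1=\mu\sin3\alpha\sin\alpha-\cos\tfrac{3\varphi}2\cos\tfrac\varphi2=0.$$
Next, $\sin5\alpha/\sin3\alpha=t-1-1/t$ and $\cos\frac{5\varphi}2/\cos\frac{3\varphi}2=s+1-1/s$. Hence
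$$D_3-D_2=\mu\sin5\alpha\sin\alpha+\cos\tfrac{5\varphi}2\cos\tfrac\varphi2=\cos\tfrac{3\varphi}2\cos\tfrac\varphi2\,(s+t)\Big(1-\frac1{st}\Big)\ge0.$$
Finally, for $4\le j\le N-4$ we have $D_j\ge\mu\sin^24\alpha$, so
$$D_j-D_2\ge4\cos3\alpha\cos\alpha\cos\tfrac{3\varphi}2\cos\tfrac\varphi2-\sin^2\varphi>0.9-0.6>0.$$
Thus there are $N$ equal non-overlapping caps centered at the points $p_j$, such that the caps at $p_j$ and $p_{j+2}$ are tangent. They form a necklace. By Remark \ref{rem:arcs}, it represents the link made of the geodesic arcs from $p_j$ to $p_{j+2}$.

Let $(z_1,z_2)$ be the coordinates of $\mathbb C^2$. Along each of these arcs, $\arg z_1$ increases monotonically by $4\alpha$, and $\arg z_2$ decreases monotonically by $2\varphi<\pi$. With the parameter $\tau=\arg z_1/(2\alpha)$, the link is thus a closed braid with two strands, on which
$$\arg z_2=\epsilon\pi-\varphi\tau+\eta_\epsilon(\tau),\qquad\epsilon=0,1.$$
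The term $\eta_\epsilon$ vanishes at all integers, which correspond to the ends and the midpoints of the arcs. By monotonicity $|\eta_\epsilon|\le\varphi<\pi/2$. So the strands stay disjoint while we deform $\eta_\epsilon$ linearly to $0$ and $|z_1|$ to a constant. The result is $T(2,n)$ or its mirror image, and these have the same ball number. Therefore $\ball(T(2,n))\le N$.

\smallskip
(b) Write $L=L_1\#L_2$. Take minimal necklaces for $L_1$ and $L_2$, and balls $B_1$ and $B_2$ on the components to be joined. There is an orientation-preserving M\"obius transformation which takes the closed exterior of $B_2$ onto $B_1$, and the contact points of $B_2$ to those of $B_1$ in either prescribed order. Apply it to the second necklace, and delete $B_1$ and the image of $B_2$. The remaining balls form a necklace, which the sphere $\partial B_1$ exhibits as a representation of $L_1\#L_2$. By Theorem \ref{thm:main},
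$$\ball(L)\le\ball(L_1)+\ball(L_2)-2\le4\cro(L_1)+4\cro(L_2)-2=4\cro(L)-2.$$
This completes the proof. \qed

\subsection{Rectangular diagrams}
By a \emph{rectangular diagram of size $m$} we mean a link diagram made of $m$ horizontal and $m$ vertical segments, in which each horizontal segment passes either over all the segments it crosses or under all of them.

We use two known facts about the Kauffman polynomial $F_L(a,z)$ of an oriented link. Recall that the Thurston--Bennequin number $\tb$ of a Legendrian front is its writhe minus half its number of cusps.
\begin{itemize}
\item Every front of $L$ satisfies $\tb\le-\max\deg_aF_L-1$ \cite{Rud,FT}. We use the conventions of \cite{Ng}.
\item If $L$ is non-split and alternating, then $\max\deg_aF_L-\min\deg_aF_L\ge\cro(L)$ \cite{Thi}; see also \cite{MB}.
\end{itemize}
The next proof is Matsuda's argument for grid diagrams \cite{Mat}, as recalled in \cite{Ng}, with each segment tilted separately.

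\begin{lem}\label{lem:rect}
If a non-split alternating link $L$ has a rectangular diagram of size $m$, then $m\ge\cro(L)+2$.
\end{lem}

\begin{proof}
Turn the diagram by a right angle. Tilt each segment which is now vertical slightly, giving it negative slope if it passes over and positive slope otherwise. At every crossing the strand with the smaller slope is now on top. Replace a corner by a cusp if the curve reverses its horizontal direction there, and smooth it otherwise. This gives a front of $L$. The opposite tilts give a front of the mirror image.

The two writhes are opposite, and each of the $2m$ corners is a cusp in exactly one of the fronts. So the two Thurston--Bennequin numbers add up to $-m$. Passing to the mirror image replaces $a$ by $a^{-1}$ in $F_L$. The two facts above therefore give $-m\le-\cro(L)-2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
By Lemma \ref{lem:rect}, it suffices to show that a link represented by a necklace $B_1,\dots,B_N$ has a rectangular diagram of size less than $15N$. We first place the necklace above a random grid, and then reroute the thread along a Hilbert curve.

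\smallskip\noindent
\emph{Step 1. A random grid.} Suppose that the necklace lies within distance $M$ of the origin, and apply a uniformly random rotation to it. Let $(c_i,h_i)\in\R^2\times\R$ be the center of $B_i$, let $r_i$ be its radius, and let $\Delta_i\subset\R^2$ be the open disk with center $c_i$ and radius $r_i$. Let $q_i,q_i'$ be the projections to $\R^2$ of the contact points of $B_i$.

Choose $u\in[0,1]$ and $\xi\in[0,1]^2$ uniformly and independently, and put $\lambda_0=2^uM$. The square $Q=\lambda_0(\xi+[-2,2]^2)$ contains all the disks $\Delta_i$. The closed squares obtained from $Q$ by repeated subdivision into quarters are called \emph{dyadic}. The maximal dyadic squares contained in $\Delta_i$ tile it in a locally finite way, and we call them the \emph{tiles} of $\Delta_i$. Let $k_i$ be the number of times the path $[q_i,c_i]\cup[c_i,q_i']$ meets the union of the boundaries of these tiles.

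We estimate the expectation of $k_i$. Let $y\in\Delta_i$ be at distance $\delta(y)$ from $\partial\Delta_i$. If $y$ lies in a tile of side $\lambda$, then $2\sqrt2\,\lambda\ge\delta(y)$, because the parent of the tile is not contained in $\Delta_i$. Let $\lambda(y)$ be the least number of the form $2^{-j}\lambda_0$, $j\in\mathbb Z$, which is at least $\delta(y)/(2\sqrt2)$. Then $\lambda(y)\le\lambda_0$. If $y$ is on the boundary of a tile, it lies on the dyadic grid of mesh $\lambda(y)$.

Let $\psi$ be the direction of $[c_i,q_i]$. On average over $\xi$, this segment contributes to $k_i$ at most
$$\big(|\cos\psi|+|\sin\psi|\big)\int_{[c_i,q_i]}\frac{|dy|}{\lambda(y)}.$$
The average of $1/\lambda(y)$ over $u$ is $\frac{2\sqrt2}{\delta(y)}\int_0^12^{-u}du=\frac{\sqrt2}{\delta(y)\ln2}$. Let $\theta\in[0,\pi/2]$ be the angle between the vertical and the radius of $B_i$ through the contact point. Then $\|q_i-c_i\|=r_i\sin\theta$, so $\int|dy|/\delta(y)=-\ln(1-\sin\theta)$. The angle $\psi$ is uniform and independent of $\theta$, and $\theta$ has density $\sin\theta$. Integrating by parts,
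$$-\int_0^{\pi/2}\ln(1-\sin\theta)\sin\theta\,d\theta=\int_0^{\pi/2}(1+\sin\theta)\,d\theta=1+\frac\pi2.$$
Taking both segments into account, we get
$$\mathbb E\,k_i\le2\cdot\frac4\pi\cdot\frac{\sqrt2}{\ln2}\Big(1+\frac\pi2\Big)<14.$$

We fix an outcome with $\sum_ik_i<14N$ which also has the following almost sure properties. The heights $h_i$ are distinct. The $N$ contact points have distinct projections, and $q_i,q_i'\in\Delta_i$. The points $c_i,q_i,q_i'$ lie on no side of a dyadic square, and the paths above contain no corner of one.

Follow the path from $q_i$ to $q_i'$ and erase the loops in the sequence of tiles visited. We get a sequence $\mathcal W_i$ of at most $k_i+1$ distinct tiles of $\Delta_i$, leading from $q_i$ to $q_i'$, in which consecutive tiles share a boundary segment.

\smallskip\noindent
\emph{Step 2. A Hilbert curve.} Choose a level of subdivision of $Q$ finer than all the tiles in the sequences $\mathcal W_i$, and at which the projected contact points lie in distinct squares. In Hilbert's ordering of the squares of this level \cite{Hil}, consecutive squares share a side, those inside any larger dyadic square come consecutively, and the first and the last lie at corners of $Q$.

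Draw a simple polygonal curve $\Gamma$ which visits the squares in this order. We let it pass from one square to the next through the midpoint of their common side, stay in their interiors otherwise, and go through all the projected contact points. Extend both ends to infinity outside $Q$, keeping the curve simple. Then $\Gamma$ meets each tile of each $\mathcal W_i$ in a single arc, which cuts the tile into two parts.

We can therefore join $q_i$ to $q_i'$ by a simple polygonal arc $A_i$ through the tiles of $\mathcal W_i$, with the following properties. In the first and last tiles, it meets $\Gamma$ only at $q_i$ and $q_i'$. In every other tile, it meets $\Gamma$ at most once. Thus $\Gamma$ cuts $A_i$ into at most $k_i+1$ pieces, each with its ends on $\Gamma$ and its interior on one side of $\Gamma$.

\smallskip\noindent
\emph{Step 3. The diagram.} Inside $B_i$, replace the thread by $A_i\times\{h_i\}$ together with the two vertical segments from its ends to the contact points. This is an unknotted proper arc, so the link type is unchanged by Remark \ref{rem:arcs}. At each contact point, two vertical segments merge into one. Now move the pieces of each $A_i$ to slightly different heights, and connect them by short vertical segments. The link then consists of $m\le\sum_i(k_i+1)<15N$ horizontal arcs at distinct heights, and of $m$ vertical segments contained in $\Gamma\times\R$.

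Apply to the first two coordinates an orientation-preserving piecewise linear homeomorphism of $\R^2$ which takes $\Gamma$ to a straight line. All vertical segments now lie in a vertical plane $P$. The interior of each horizontal arc lies in an open horizontal half-plane bounded by $P$, which contains no other point of the link. So the arc can be isotoped to a semicircle in that half-plane. The orthogonal projection onto $P$ is then a rectangular diagram of size $m<15N$. \qed

\end{document}
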